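\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\usepackage[T2A,OT1]{fontenc}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrillic}{216}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{choice}[thm]{Choice}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Lp}{\mathscr{L}_p}
\newcommand{\rH}{\mathrm{H}}
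\newcommand{\tH}{\widetilde{\mathrm{H}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\tRG}{\widetilde{\mathrm{R}\Gamma}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Derived heights and orders of vanishing]{Nondegeneracy of derived $p$-adic heights and\\ orders of vanishing in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve of sign $+1$, let $p>3$ be a good ordinary prime, and let $K$ be an imaginary quadratic field with $L(E^K,1)\neq 0$. A conjecture of Bertolini--Darmon predicts that the anticyclotomic theta element of $E/K$ vanishes to order exactly $\dim_{\Q_p}\Sel(\Q,V_pE)$. Under mild hypotheses, we prove that this holds, however large the rank, once $K$ is replaced by any of infinitely many cyclic extensions of degree $p$ over which the Selmer rank does not grow. For either sign, we prove in the same sense the conjecture of Mazur and Bertolini--Darmon that derived $p$-adic heights are maximally nondegenerate. No finiteness of Tate--Shafarevich groups is assumed. In rank two we deduce a criterion for the nonvanishing of the generalised Kato class $\kappa_p(E)$ in terms of a double zero. The proof forces a denominator into the second derived height and computes its numerator by local duality.
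\end{abstract}

\maketitle

\section{Introduction}

For an elliptic curve $E/\Q$ of analytic rank at least $2$, what Iwasawa theory says about the Selmer rank is an inequality. The Euler systems of Kato \cite{Kato} and Bertolini--Darmon \cite{BD05} bound $\dim_{\Q_p}\Sel(\Q,V_pE)$ from above by the order of vanishing of a $p$-adic $L$-function. The $p$-adic Birch--Swinnerton-Dyer conjectures also predict the opposite bound. This does not follow from the main conjectures, since it requires the nondegeneracy of $p$-adic height pairings.

Let $p>3$ be a good ordinary prime for $E$, and let $K$ be an imaginary quadratic field in which $p$ splits. Let $r^\pm$ be the dimensions of the eigenspaces of complex conjugation on $\Sel(K,V_pE)$. When $E/K$ has sign $+1$, Bertolini--Darmon \cite{BD96} constructed a theta element $\Theta_{E/K}$ whose square interpolates the central values of the anticyclotomic twists of $L(E/K,s)$. With Selmer ranks in place of Mordell--Weil ranks, their conjecture on its order of vanishing at the trivial character reads
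\begin{equation}\label{eq:BD}
\ord\Theta_{E/K}\overset{?}{=}\max\{r^+,r^-\}.
\end{equation}
Its algebraic counterpart, due to Mazur and Bertolini--Darmon \cite{Maz,BD95} (see also \cite{How}), makes sense for either sign. Put $m=\min\{r^+,r^-\}$ and $k=|r^+-r^-|$, and let $\delta\in\{0,1\}$ have the parity of $k$. Then the dual anticyclotomic Selmer group $X$, completed at the trivial character, should satisfy
\begin{equation}\label{eq:MBD}
X\otimes\Q_p[[t]]\overset{?}{\simeq}\Q_p[[t]]^{\delta}\oplus\bigl(\Q_p[t]/t\bigr)^{2m}\oplus\bigl(\Q_p[t]/t^2\bigr)^{k-\delta}.
\end{equation}
In other words, the anticyclotomic height $h_K$ should have the largest rank $2m$ allowed by complex conjugation, and the \emph{second derived height}, an alternating form on the radical of $h_K$, should have the largest rank allowed by parity.

Of particular interest is the case $L(E^K,1)\neq 0$. Then $r^-=0$ and $h_K=0$, so everything rests on the second derived height, and \eqref{eq:BD} is a formula for the Selmer rank of $E/\Q$. This is the setting in which Castella--Hsieh \cite{CH} and Castella \cite{Cas} studied the generalised Kato class $\kappa_p(E)$ of Darmon--Rotger \cite{DR}. For $L(E,s)$ vanishing to positive even order at $s=1$, the main result of \cite{Cas} is the equivalence
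\begin{equation}\label{eq:Cas}
\kappa_p(E)\neq 0\quad\Longleftrightarrow\quad\dim_{\Q_p}\Sel(\Q,V_pE)=2\ \text{ and }\ \loc_p\Sel(\Q,V_pE)\neq 0.
\end{equation}
Darmon--Rotger expected moreover that $\kappa_p(E)$ detects a double zero. Even for the $p$-adic $L$-function $\Theta_{E/K}$, this requires the case $(r^+,r^-)=(2,0)$ of \eqref{eq:BD}, which is open.

The inequality ``$\geq$'' in \eqref{eq:BD} is known under mild hypotheses by \cite{BD05}. Leading coefficients of anticyclotomic $p$-adic $L$-functions have been expressed through derived regulators in \cite{AC,San,CHKLL}, but these formulas do not say how many derived heights intervene, and so leave the order of vanishing undetermined. In another direction, Selmer ranks can be read off from infinite collections of tame derivatives of modular symbols or Heegner points modulo powers of $p$ \cite{Kur,Kim,BCGS}. We know of no earlier result that identifies the Selmer rank of a given curve of arbitrary rank with the order of a zero of one of its $p$-adic $L$-functions.

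The main result of this paper (see Theorems~\ref{thm:alg} and~\ref{thm:main}) is that \eqref{eq:BD} and \eqref{eq:MBD} become true after a base change of degree $p$. Assume that $h_K$ has rank $2m$, which is no condition when $L(E^K,1)\neq 0$. Under the hypotheses listed in \S\ref{subsec:setting}, we construct infinitely many cyclic fields $F$ of degree $p$ such that the CM field $M=KF$ satisfies
\begin{equation}\label{eq:result}
\Sel(M,V_pE)=\Sel(K,V_pE)\qquad\text{and}\qquad\ord\Theta_{E/M}=\max\{r^+,r^-\}.
\end{equation}
For either sign, we likewise obtain \eqref{eq:MBD} for the generic anticyclotomic $\Z_p$-extension of $M$. In particular, for every $E/\Q$ of sign $+1$ with a prime of multiplicative reduction, for every $p$ in a set of density one, and for a suitable $K$, we have
\[
\dim_{\Q_p}\Sel(\Q,V_pE)=\min_F\,\ord\Theta_{E/KF},
\]
where $F$ runs over the split auxiliary fields of Definition~\ref{def:aux}. Together with \eqref{eq:Cas}, this shows that when $E(\Q)$ is infinite, $\kappa_p(E)$ is nonzero precisely when one of these theta elements has a zero of order exactly $2$ (Corollary~\ref{cor:main}).

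We prove that a derived regulator is nonzero by showing that it is not integral. Let $\eta$ be the character of $K$, let $\nu$ be a character cutting out $F$, and let $\pi$ be a uniformiser of $\cO=\Z_p[\mu_p]$. A class $\lambda\in\rH^1(\Q,\cO(\eta\nu))$ and its conjugate give an anticyclotomic direction over $M$. At a prime ramified in $F$, the cocycle $\lambda$ is the coboundary of an element of $\pi^{-1}\cO$ which need not lie in $\cO$. There are then three steps:
\begin{enumerate}
\item These local denominators give the second derived height a denominator $\pi^2$, and its numerator modulo $\pi$ is a sum of local Tate pairings; see \eqref{eq:polar}.
\item That sum involves only classes in the first cohomology of $E[p]$ and $E^K[p]$, and Chebotarev's theorem lets us choose $F$ so that it is nondegenerate.
\item The divisibilities of Wan \cite{Wan} and Kato transfer the conclusion to $\Theta_{E/M}$.
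\end{enumerate}
The new ingredient is (1), which is reminiscent of the classical description of the denominators of N\'eron symbols by component groups. The control of Selmer groups under twisting in (2) follows Mazur--Rubin and Klagsbrun--Mazur--Rubin \cite{KMR,MR18}, and (3) follows Skinner--Urban and Burungale--Castella--Skinner \cite{SU,BCS}.

We should stress what is not proved. The ramified primes of $F$ are essential to the argument, so \eqref{eq:BD} over $K$ itself remains open. We also obtain nothing on the order of vanishing of the complex function $L(E,s)$, and we do not remove the condition on $\loc_p$ from \eqref{eq:Cas}.

\section{$p$-adic $L$-functions}

In this section we fix our hypotheses, and recall the $p$-adic $L$-functions of $E$ over the CM fields that we shall use.

\subsection{Setting}\label{subsec:setting}

Let $E/\Q$ be an elliptic curve of conductor $N$ with newform $f$, and let $p>3$ be a prime of good ordinary reduction, with unit root $\alpha$. Put $T=T_pE$, $V=V_pE$ and $W=E[p]$, and let $T^-$, $V^-$, $W^-$ be their unramified rank one quotients at $p$. Let $K$ be an imaginary quadratic field of discriminant $D_K$ and character $\eta$ in which $(p)=\pp\overline{\pp}$ splits. Throughout the paper we assume that:
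\begin{itemize}
\item[(h1)] $G_\Q\rightarrow{\rm Aut}(W)$ is surjective,
\item[(h2)] $a_p(E)\not\equiv 1\pmod p$, that is, $\rH^0(\Q_p,W^-)=0$.
\end{itemize}
In all statements about $p$-adic $L$-functions we assume in addition that:
\begin{itemize}
\item[(h3)] $p\nmid\ord_q(j_E)$ for every prime $q$ with $\ord_q(j_E)<0$,
\item[(h4)] $(N,D_K)=1$, the part $N^-$ of $N$ supported on primes inert in $K$ is a squarefree product of an odd number of primes, and no prime of additive reduction is $\equiv-1\pmod p$.
\end{itemize}

\begin{defn}\label{def:aux}
An \emph{auxiliary field} is a cyclic extension $F/\Q$ of degree $p$ in which every prime dividing $pND_K$ is inert. It is \emph{split} if every prime ramified in $F$ splits in $K$.
\end{defn}

For an auxiliary field $F$ put $M=KF$. Let $M_\infty$ be the compositum of the cyclotomic $\Z_p$-extension and the anticyclotomic $\Z_p^{p}$-extension of $M$, and write accordingly
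\[
\Gamma=\Gal(M_\infty/M)=\Gamma^+\times\Gamma^-,\qquad\Lambda=\Z_p[[\Gamma]].
\]
Let $R$ be the completed local ring of $\Lambda$ at the augmentation ideal. Sending $\gamma\in\Gamma$ to the function $\lambda\mapsto\exp\lambda(\gamma)$ identifies $R$ with the ring of formal power series on the vector space $\Hom(\Gamma,\Q_p)$, and similarly for the torsion-free quotients of $\Gamma$. We write $\ord$ for the degree of the lowest nonzero homogeneous component of a power series. Finite extensions of the coefficient field are made without comment.

\subsection{$p$-adic $L$-functions over $M$}

Let $F$ be a split auxiliary field, and let $\Lp(E/M)\in\Lambda\otimes\overline{\Q}_p$ be the $(p+1)$-variable $p$-adic $L$-function attached in \cite[\S7.3]{Wan} to $M$ and the base change of $f$ to $F$. By \cite[Thm.\,82]{Wan}, after multiplying it by an element of $\overline{\Q}_p^\times\cdot\Gamma$, we have
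\begin{equation}\label{eq:interp}
\phi\bigl(\Lp(E/M)\bigr)=\alpha^{-p(a+b)}\,\tau(\phi_\pp)\tau(\phi_{\overline\pp})\cdot\frac{L(E/M,\phi^{-1},1)}{\Omega}
\end{equation}
for the finite order characters $\phi$ of $\Gamma$ of conductor $\pp^a\overline{\pp}^b$ with $a,b\gg0$. Here $\tau$ denotes a local Gauss sum and $\Omega$ is a period independent of $\phi$.

Let $\Theta_{E/M}\in\Z_p[[\Gamma^-]]\otimes\overline{\Q}_p$ be the theta element formed from Gross points on the totally definite quaternion algebra over $F$ of discriminant $N^-$ (see \cite{Hung}, and \cite[\S1.1]{Wang} for a summary). For a character $\chi$ of $\Gal(M/\Q)$, let $L_p(f\otimes\chi)$ be the cyclotomic $p$-adic $L$-function of the ordinary newform $f\otimes\chi$.

\begin{prop}\label{prop:factor}
Up to nonzero constants and group elements, the projections of $\Lp(E/M)$ to $\Gamma^+$ and to $\Gamma^-$ are
\[
\prod_{\chi}L_p(f\otimes\chi)\qquad\text{and}\qquad\Theta_{E/M}^2,
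\]
respectively, where $\chi$ runs over the characters of $\Gal(M/\Q)$.
\end{prop}

\begin{proof}
We compare interpolation formulas. If $\phi$ is the restriction of a cyclotomic character $\phi_0$ of conductor $p^a$, the factor in front of the $L$-value in \eqref{eq:interp} is $(\alpha^{-a}\tau(\phi_0))^{2p}$ by the Hasse--Davenport relation. Since $\prod_\chi\chi(p)=1$, the first claim follows from the Artin formalism. If $\phi$ is anticyclotomic, then $a=b$ and that factor is $(p/\alpha^2)^{pa}$. This is the factor in the interpolation formula for $\Theta_{E/M}^2$ proved in \cite{Hung}.
\end{proof}

\section{Selmer groups and heights}

In this section we describe the Selmer group over $M_\infty$ by a square matrix, whose linear and quadratic terms give the first two derived heights.

\subsection{Selmer complexes}

Fix a primitive $p$-th root of unity $\zeta$. Put $\cO=\Z_p[\zeta]$ and $\Phi=\Q_p(\zeta)$, let $\iota$ be the automorphism $\zeta\mapsto\zeta^{-1}$ of $\Phi$, and take the uniformiser
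\[
\pi=\zeta-\zeta^{-1},\qquad\text{so that}\qquad\iota\pi=-\pi.
\]
Note that $\iota$ acts trivially on $\cO/\pi=\F_p$. A bar denotes reduction modulo $\pi$. We write $\langle\,,\rangle_v$ for the symmetric local Tate pairing on $\rH^1(\Q_v,W)$ or on $\rH^1(\Q_v,W\otimes\eta)$.

Let $S$ be the set of primes dividing $ND_K$. Let $\Sigma$ be a finite set of primes containing $S\cup\{p\}$ and the primes ramified in $F$, and put $\Sigma'=\Sigma\smallsetminus\{p\}$. For $L\subset M$ and a $p$-adic representation $Y$ of $G_{L,\Sigma}$, put
\[
\tRG(L,Y)={\rm Cone}\Bigl(\RG(G_{L,\Sigma},T\otimes Y)\rightarrow\bigoplus_{w\mid p}\RG(L_w,T^-\otimes Y)\Bigr)[-1],
\]
with cohomology $\tH^i(L,Y)$. This is the Selmer complex of \cite{Nek} for $T\otimes Y$, with the ordinary condition at $p$ and no condition at $\Sigma'$. It is exact in $Y$. For $Y$ free over its coefficient ring, it is perfect and commutes with derived change of coefficients. Whenever the groups $\rH^0(L_w,T^-\otimes Y)$ vanish, $\tH^1(L,Y)$ is the group of classes in $\rH^1(G_{L,\Sigma},T\otimes Y)$ that die in $\rH^1(L_w,T^-\otimes Y)$ for all $w\mid p$. In particular, by (h1) and (h2), $\tH^1(\Q,\Z_p)$ is a lattice in $\Sel(\Q,V)$, independent of $\Sigma$, and $\tH^1(\Q,\Z_p)/p$ injects into $\rH^1(\Q,W)$.

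\begin{lem}\label{lem:dual}
Let $\chi:G_{\Q,\Sigma}\rightarrow\cO^\times$ be a finite order character unramified at $p$.
\begin{enumerate}
\item We have $\tH^1(\Q,\Phi(\chi))=\Sel(\Q,V\otimes\chi)$ and $\tH^i(\Q,\Phi(\chi))=0$ for $i\neq1,2$. There is a perfect pairing
\[
\langle\,,\rangle:\tH^2(\Q,\Phi(\chi))\times\tH^1(\Q,\Phi(\chi^{-1}))\rightarrow\Phi.
\]
\item The kernel of localisation at $\Sigma'$ on $\tH^2(\Q,\cO(\chi))$ is Pontryagin dual to the kernel of localisation at $\Sigma'$ on $\tH^1(\Q,(\Phi/\cO)(\chi^{-1}))$.
\item Let $z\in\tH^2(\Q,\cO)$. Suppose that for each $v\in\Sigma'$ the class $\loc_vz$ is the image of some $b_v\in\rH^1(\Q_v,W)$ under the connecting map of $0\rightarrow T\otimes\cO\xrightarrow{\pi}T\otimes\cO\rightarrow W\rightarrow0$. Then for all $P\in\tH^1(\Q,\Z_p)$ we have $\pi\langle z,P\rangle\in\cO$ and, with a universal sign,
\[
\pi\langle z,P\rangle\equiv\pm\sum_{v\in\Sigma'}\langle b_v,\bar P\rangle_v\pmod\pi.
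\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tH^i_c(\Q,Y)$ be the cohomology of the Selmer complex with the zero condition at $\Sigma'$. There is an exact sequence
\[
\bigoplus_{v\in\Sigma'}\rH^0(\Q_v,T\otimes Y)\xrightarrow{\ j\ }\tH^1_c(\Q,Y)\rightarrow\tH^1(\Q,Y)\rightarrow\bigoplus_{v\in\Sigma'}\rH^1(\Q_v,T\otimes Y).
\]
Global duality \cite[\S6.3]{Nek} pairs $\tH^i$ perfectly with $\tH_c^{3-i}$ of the dual coefficients, and localisation on $\tH^2$ is adjoint to $\pm j$. This gives (2). It also gives (1), since $\RG(\Q_v,V\otimes\chi)=0$ for $v\neq p$ and the ordinary condition agrees with the Bloch--Kato condition at $p$.

For (3), represent $P$ by a cocycle with values in $T$, and write $P|_{G_{\Q_v}}=dw_v$ with $w_v\in V$ for $v\in\Sigma'$. The pair $(P,(w_v)_v)$ represents $P$ in $\tH^1_c(\Q,\Phi)$. As $P$ is integral, the image of this class in $\tH^1_c(\Q,\Phi/\cO)$ is $\pm j((w_v)_v)$. Hence
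\[
\langle z,P\rangle\equiv\pm\sum_{v\in\Sigma'}\inv_v(\loc_vz\cup w_v)\pmod\cO.
\]
Lift $b_v$ to a cochain $\tilde b_v$ with values in $T\otimes\cO$, so that $\loc_vz$ is represented by $d(\pi^{-1}\tilde b_v)$. The Leibniz rule for $\pi^{-1}\tilde b_v\cup w_v$ shows that the term at $v$ equals $\inv_v(\pi^{-1}\tilde b_v\cup P)=\pi^{-1}\langle b_v,\bar P\rangle_v$ in $\Phi/\cO$.
\end{proof}

\subsection{The presentation matrix}\label{subsec:matrix}

For a $\Z_p^d$-extension $M'\subset M_\infty$ of $M$, with Iwasawa algebra $\Lambda'$, let $X(M')$ be the Pontryagin dual of the ordinary Selmer group of $E[p^\infty]$ over $M'$, as in \cite[\S2.1]{BCS}. We let $G_M$ act on $\Lambda'$ by the tautological character. Put $n=\dim_{\Q_p}\Sel(M,V)$.

\begin{prop}\label{prop:matrix}
There is an $n\times n$ matrix $A$ with entries in the maximal ideal of $R$ such that
\[
\tRG(M,\Lambda)\otimes_\Lambda R\simeq\bigl[R^n\xrightarrow{\ A\ }R^n\bigr]\qquad\text{(in degrees $1$ and $2$)}.
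\]
For every $M'$ as above, $X(M')\otimes_\Lambda R$ is the cokernel of $A$ over $\Lambda'\otimes_\Lambda R$.
\end{prop}

\begin{proof}
The complex is perfect. By Shapiro's lemma and Lemma~\ref{lem:dual}(1), its fibre $\tRG(M,\Q_p)$ has cohomology of dimension $n$ in degrees $1$ and $2$, and none elsewhere. A minimal representative therefore has the stated form, and the cokernel in question is $\tH^2(M,\Lambda')\otimes_\Lambda R$.

By global duality, $\tH^2(M,\Lambda')$ and $X(M')$ differ only by local terms. These are subquotients of kernels and cokernels of ${\rm Fr}_w-1$ acting on finitely generated $\Lambda'$-modules. We have $\rH^0(M_w,V)=0$ for $w\nmid p$ and $\rH^0(M_w,V^-)=0$ for $w\mid p$. By Nakayama's lemma, ${\rm Fr}_w-1$ thus becomes surjective, hence bijective, after tensoring with $R$.
\end{proof}

Expand $A=A_1+A_2+\cdots$ into homogeneous components. For $\lambda\in\Hom(\Gamma^-,\Phi)$ we obtain maps
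\[
A_i(\lambda):\tH^1(M,\Phi)\rightarrow\tH^2(M,\Phi).
\]
Let $G_M$ act on $\Phi[t]/t^i$ by $\exp(t\lambda)$. Then $A_1(\lambda)$ is the connecting map for $\Phi[t]/t^2\rightarrow\Phi$. If $A_1(\lambda)=0$, every $P\in\tH^1(M,\Phi)$ lifts to $\tH^1(M,\Phi[t]/t^2)$, and $A_2(\lambda)P$ is the image of any lift under the connecting map for $\Phi[t]/t^3\rightarrow\Phi[t]/t^2$. These are the $p$-adic height and the second derived height in the form given in \cite[\S11]{Nek}. Both descriptions are canonical, hence equivariant for $\Gal(M/\Q)$.

Fix a surjection $\lambda_K:G_K\rightarrow\Z_p$ cutting out the anticyclotomic $\Z_p$-extension of $K$. The corresponding connecting map over $K$ defines the anticyclotomic height $h_K$ on $\Sel(K,V)$. It is symmetric \cite[\S11.2]{Nek}. Since complex conjugation acts by $-1$ on $\lambda_K$, both of its eigenspaces on $\Sel(K,V)$ are isotropic for $h_K$.

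\begin{lem}\label{lem:equiv}
Let $\lambda\in\Hom(\Gamma^-,\Phi)$.
\begin{enumerate}
\item We have $\ord_t\det A(t\lambda)\geq2\max\{r^+,r^-\}$.
\item Suppose $\Sel(M,V)=\Sel(K,V)$, and let $c(\lambda)\lambda_K$ be the projection of $\lambda$ to the $\Gal(M/K)$-invariants. Then $A_1(\lambda)=c(\lambda)A_1(\lambda_K)$. If $\Gal(M/K)$ acts on $\lambda$ by a nontrivial character, then $A_1(\lambda)=A_2(\lambda)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n^\pm\geq r^\pm$ be the dimensions of the eigenspaces of complex conjugation on $\Sel(M,V)$. The map $A_1(\lambda)$ reverses signs, so its rank $\rho$ is at most $2\min\{n^+,n^-\}$. The determinant therefore has order at least $\rho+2(n-\rho)\geq2\max\{n^+,n^-\}$.

In (2), a generator $g$ of $\Gal(M/K)$ acts trivially on $\tH^1(M,\Phi)$ and on its dual $\tH^2(M,\Phi)$. Thus $A_1(g\lambda)=A_1(\lambda)$, which gives the claims on $A_1$. If $g\lambda=\zeta^a\lambda$ with $p\nmid a$, then likewise $A_2(\lambda)=A_2(g\lambda)=\zeta^{2a}A_2(\lambda)$, so $A_2(\lambda)=0$.
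\end{proof}

When $\Sel(M,V)=\Sel(K,V)$, we use restriction to identify $\tH^i(M,\Phi)$ with $\tH^i(K,\Phi)$. We then view $A_i(\lambda)$ as a bilinear form on $\Sel(K,V)\otimes\Phi$, so that $A_1(\lambda_K)=h_K$.

\section{Iwasawa main conjectures}

In this section we assume (h3) and (h4), and $F$ is a split auxiliary field. We show that the main conjecture for $E/M$ holds at the trivial character.

\subsection{Two divisibilities}

\begin{thm}[Wan]\label{thm:wan}
We have ${\rm char}_\Lambda X(M_\infty)\subset\bigl(\Lp(E/M)\bigr)$ after inverting $p$.
\end{thm}

\begin{proof}
This is the weight two specialisation of \cite[Thm.\,3]{Wan}. (See \cite[\S3]{BCS} for the specialisation, written there for quadratic $F$, and for the hypotheses that come from Fujiwara's work.) The theorem applies to an ordinary Hilbert newform of parallel weight two, trivial character and level $\mathfrak n$ prime to $p$, over a totally real field $F$ in which $p>3$ is unramified, provided that:
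\begin{itemize}
\item[(i)] the primes of $F$ above $p$ and those ramified over $\Q$ split in $M$, the extension $M/F$ is unramified at $\mathfrak n$, and $M$ is not contained in the narrow Hilbert class field of $F$;
\item[(ii)] the inert part of $\mathfrak n$ is squarefree, its number of prime factors has the parity of $[F:\Q]$, and the residual representation $\bar\rho$ is ramified at each of them;
\item[(iii)] $\bar\rho$ is $p$-distinguished, is absolutely irreducible over $M$ and over $F(\mu_p)$, and has a minimal modular lifting;
\item[(iv)] there is no prime $v$ of norm $\equiv-1\pmod p$ at which $\bar\rho$ is absolutely irreducible while its restriction to inertia is absolutely reducible.
\end{itemize}
Condition (i) holds because $F$ is split and $M/F$ is ramified exactly above $D_K$. Condition (ii) follows from (h3) and (h4), as the primes dividing $N$ are inert in $F$. In (iii), $\bar\rho$ is $p$-distinguished because $p$ is unramified in $F$, irreducibility follows from (h1), and by (h3) the base change of $f$ is itself a minimal lifting. Finally, a prime as in (iv) would lie over a prime $q$ of additive reduction and have norm $q^p\equiv q\pmod p$, which (h4) excludes.
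\end{proof}

\begin{thm}[Kato, Rohrlich]\label{thm:kato}
Let $\chi$ be a Dirichlet character of conductor prime to $p$. Then $L_p(f\otimes\chi)\neq0$, the dual cyclotomic Selmer group of $f\otimes\chi$ is torsion, and its length at the augmentation ideal is at most $\ord L_p(f\otimes\chi)$.
\end{thm}

\begin{proof}
See \cite{Roh} and \cite[Thm.\,17.4]{Kato}.
\end{proof}

\subsection{The main conjecture at the trivial character}

\begin{prop}\label{prop:IMC}
The elements $\det A$ and $\Lp(E/M)$ generate the same ideal of $R$. Consequently,
\[
2\ord\Theta_{E/M}=\min_{\lambda\in\Hom(\Gamma^-,\Q_p)}\ord_t\det A(t\lambda).
\]
\end{prop}

\begin{proof}
Denote projection to $\Gamma^+$ by a superscript $+$. By Proposition~\ref{prop:matrix} and Shapiro's lemma, $\ord(\det A)^+$ is the sum of the lengths in Theorem~\ref{thm:kato} over the characters of $\Gal(M/\Q)$. With Proposition~\ref{prop:factor} this gives
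\[
\ord(\det A)^+\leq\ord\Lp(E/M)^+<\infty.
\]
In particular $\det A\neq0$, so $\det A$ generates the ideal ${\rm char}_\Lambda X(M_\infty)\cdot R$. By Theorem~\ref{thm:wan} we have $\det A=u\cdot\Lp(E/M)$ with $u\in R$, and the displayed inequality shows that $u$ has nonzero constant term. The last claim follows from Proposition~\ref{prop:factor}.
\end{proof}

\section{Main result}

In this section we state and prove our results on \eqref{eq:BD} and \eqref{eq:MBD}. We keep the notation $r^\pm$, $m$, $k$, $\delta$ of the Introduction, and hypotheses (h1) and (h2).

\subsection{Statements}

For a surjection $\lambda:\Gamma^-\rightarrow\Z_p$, let $M_\lambda$ be the corresponding $\Z_p$-extension of $M$. We view $\Q_p[[t]]$ as a $\Lambda$-algebra via $\gamma\mapsto\exp(t\lambda(\gamma))$.

\begin{thm}\label{thm:alg}
Suppose that $h_K$ has rank $2m$, as is the case if $m=0$. Then there are infinitely many auxiliary fields $F$ such that:
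\begin{enumerate}
\item $\Sel(M,V)=\Sel(K,V)$;
\item for every surjection $\lambda:\Gamma^-\rightarrow\Z_p$ outside the zero locus of a nonzero homogeneous polynomial,
\[
X(M_\lambda)\otimes_\Lambda\Q_p[[t]]\simeq\Q_p[[t]]^{\delta}\oplus\bigl(\Q_p[t]/t\bigr)^{2m}\oplus\bigl(\Q_p[t]/t^2\bigr)^{k-\delta}.
\]
\end{enumerate}
If $\delta=0$ and {\rm(h3)} holds, these fields can be taken to be split.
\end{thm}

\begin{thm}\label{thm:main}
Assume {\rm(h3)} and {\rm(h4)}. Then $\ord\Theta_{E/M}\geq\max\{r^+,r^-\}$ for every split auxiliary field $F$. If $h_K$ has rank $2m$, and in particular if $L(E^K,1)\neq0$, then for infinitely many split auxiliary fields $F$ we have $\Sel(M,V)=\Sel(K,V)$ and
\[
\ord\Theta_{E/M}=\max\{r^+,r^-\}.
\]
\end{thm}

Now let $E/\Q$ be any elliptic curve of sign $+1$ with a prime $q\Vert N$. By theorems of Serre \cite{Ser72,Ser81}, our conditions on $p$ hold for a set of primes of density one. For each such $p$, by \cite{FH} there are infinitely many $K$ such that $q$ is inert in $K$, all other primes dividing $Np$ split in $K$, and $L(E^K,1)\neq0$.

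\begin{cor}\label{cor:main}
Let $(E,p,K)$ be as in the preceding paragraph, and let $F$ run over the split auxiliary fields.
\begin{enumerate}
\item We have $\dim_{\Q_p}\Sel(\Q,V_pE)=\min_F\ord\Theta_{E/KF}$, and the minimum is attained infinitely often.
\item The group $\Sha(E/\Q)[p^\infty]$ is finite if and only if $\ord\Theta_{E/KF}=\rank E(\Q)$ for some $F$.
\item Suppose that $L(E,1)=0$, and let $\kappa_p(E)$ be a generalised Kato class attached to $K$ and a ring class character chosen as in \cite[\S5.2]{Cas}. Then
\[
\kappa_p(E)\neq0\quad\Longrightarrow\quad\ord\Theta_{E/KF}=2\ \text{ for some $F$}.
\]
The converse holds if $\loc_p\Sel(\Q,V_pE)\neq0$, for instance if $E(\Q)$ is infinite.
\end{enumerate}
\end{cor}

\begin{proof}
We have $r^-=0$ by \cite{Kato}, so (1) is a case of Theorem~\ref{thm:main}. Part (2) follows from (1), since $r^+-\rank E(\Q)$ is the corank of $\Sha(E/\Q)[p^\infty]$. Part (3) follows from (1) and \eqref{eq:Cas}.
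\end{proof}

We now turn to the proofs of the two theorems.

\subsection{Choice of primes}\label{subsec:primes}

By (h1), the only quadratic subfield of $\Q(W)$ is ramified at $p$. Hence
\[
G:=\Gal(K(W)/\Q)\simeq{\rm GL}_2(\F_p)\times\Gal(K/\Q).
\]

\begin{lem}\label{lem:cheb}
Let $U$ run over the five modules $W$, $W\otimes\eta$, $\F_p(\eta)$, $\mu_p$, $\mu_p\otimes\eta$. Fix $g\in G$, finite subspaces $C_U\subset\rH^1(\Q,U)$, and linear maps $\varphi_U:C_U\rightarrow U/(g-1)U$. Then there are infinitely many primes $v$, with a Frobenius element lifting $g$, such that for every $U$ the map
\[
\loc_v:C_U\rightarrow\rH^1_{\rm ur}(\Q_v,U)=U/(g-1)U
\]
equals $\varphi_U$.
\end{lem}

\begin{proof}
The five modules are absolutely irreducible and pairwise non-isomorphic, and $\rH^1(G,U)=0$ for each. For the first two the vanishing comes from the centre of $G$; for the others it holds because ${\rm SL}_2(\F_p)$ is perfect and has index prime to $p$. Thus restriction to $K(W)$ is injective on each $C_U$.

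It follows that the $G$-equivariant evaluation map $G_{K(W)}\rightarrow\bigoplus_U\Hom(C_U,U)$ is onto. Otherwise its image would be killed by a nonzero $G$-map to some $U$, that is, by evaluation at a nonzero element of $C_U$. We may therefore choose a lift of $g$ to $G_\Q$ at which the cocycles take the prescribed values, and apply Chebotarev's theorem.
\end{proof}

Let $\epsilon\in\{1,\eta\}$, let $v\neq p$, and let $\nu_v$ be an $\cO$-valued character of $G_{\Q_v}$ of order $p$. Put
\[
\cH_v^\epsilon={\rm im}\bigl\{\rH^1(\Q_v,T\otimes\cO(\epsilon\nu_v))\rightarrow\rH^1(\Q_v,W\otimes\epsilon)\bigr\}.
\]
Applying $\iota$ shows that $\nu_v$ and $\nu_v^{-1}$ give the same subspace. Since $\rH^1(\Q_v,V\otimes\epsilon\nu_v^{\pm1})=0$, we also have
\begin{equation}\label{eq:ker}
\cH_v^\epsilon=\ker\bigl\{\rH^1(\Q_v,W\otimes\epsilon)\rightarrow\rH^1(\Q_v,T\otimes(\Phi/\cO)(\epsilon\nu_v^{\pm1}))\bigr\}.
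\end{equation}
By local duality, $\cH_v^\epsilon$ is therefore its own orthogonal complement. The same is true of $\cH_p^\epsilon:=\ker\{\rH^1(\Q_p,W)\rightarrow\rH^1(\Q_p,W^-)\}$.

\begin{defn}
A prime not dividing $pND_K$ is \emph{unipotent} if its Frobenius acts on $W$ as a nontrivial unipotent element. It is \emph{neutral} if it splits in $K$ and its Frobenius acts on $W$ as $-1$.
\end{defn}

Primes of both kinds are $\equiv1\pmod p$. At a neutral prime all local cohomology of $W\otimes\epsilon$ vanishes. We fix once and for all an unramified character $\nu_v$ of order $p$ for each $v\in S$, and a ramified one for each unipotent prime. For a finite set $\cQ$ of unipotent primes, let
\[
\Sel_\cQ^\epsilon\subset\rH^1(\Q,W\otimes\epsilon)
\]
consist of the classes that lie in $\cH_v^\epsilon$ for $v\in S\cup\cQ\cup\{p\}$ and are unramified elsewhere. The next lemma is standard (\emph{cf.} \cite{KMR}).

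\begin{lem}\label{lem:step}
Let $q\notin\cQ$ be a unipotent prime. If $\epsilon(q)=-1$, then $\Sel^\epsilon_{\cQ\cup\{q\}}=\Sel_\cQ^\epsilon$. If $\epsilon(q)=1$, then $\rH^1(\Q_q,W)=\rH^1_{\rm ur}(\Q_q,W)\oplus\cH^\epsilon_q$ is a hyperbolic plane, and
\[
\dim\Sel^\epsilon_{\cQ\cup\{q\}}=\dim\Sel_\cQ^\epsilon+\begin{cases}-1&\text{if $\loc_q\Sel_\cQ^\epsilon\neq0$,}\\+1&\text{if $\loc_q\Sel_\cQ^\epsilon=0$.}\end{cases}
\]
\end{lem}

\begin{proof}
In the first case $\rH^1(\Q_q,W\otimes\epsilon)=0$. In the second this space is two-dimensional, and $\rH^1_{\rm ur}$ and $\cH_q^\epsilon$ are isotropic lines in it. Let $w\in T$ lift a nonzero Frobenius-invariant vector of $W$. Then $d(w/\pi)$ is a cocycle with values in $T\otimes\cO(\nu_q)$ whose reduction is ramified. So the two lines are distinct, and they are the only isotropic lines.

By global duality, the image under $\loc_q$ of the Selmer group with no condition at $q$ is an isotropic line. It is $\rH^1_{\rm ur}$ if $\loc_q\Sel_\cQ^\epsilon\neq0$, and $\cH_q^\epsilon$ otherwise. The formula follows.
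\end{proof}

\begin{prop}\label{prop:primes}
Let $\bar Z\subset\rH^1(\Q,W)$ be a subspace of finite even dimension. There are disjoint finite sets $\cQ_0,\cQ_1$ of unipotent primes, with union $\cQ$, such that:
\begin{itemize}
\item[(a)] $\Sel_{\cQ_1}^\epsilon=\Sel_\cQ^\epsilon=0$ for $\epsilon=1$ and for $\epsilon=\eta$;
\item[(b)] the primes of $\cQ_0$ split in $K$, and localisation is an isomorphism $\bar Z\simeq\bigoplus_{q\in\cQ_0}\rH^1_{\rm ur}(\Q_q,W)$.
\end{itemize}
If $\delta=0$ and {\rm(h3)} holds, the primes of $\cQ_1$ can also be taken to split in $K$.
\end{prop}

\begin{proof}
We build $\cQ_1$ one prime at a time, writing $s^1$ and $s^\eta$ for the dimensions of the two Selmer groups at each stage. If they initially have different parities, we first add a unipotent prime inert in $K$, which changes only $s^1$. So assume that $s^1\equiv s^\eta\pmod2$.

As long as $(s^1,s^\eta)\neq(0,0)$, Lemma~\ref{lem:cheb} gives a unipotent prime split in $K$ at which each nonzero Selmer group has nonzero localisation. Add this prime. By Lemma~\ref{lem:step}, either both dimensions drop by one, or a pair $\{0,s\}$ with $s\geq2$ becomes $\{1,s-1\}$. The maximum decreases in both cases, so we reach $(0,0)$. This defines $\cQ_1$.

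We build $\cQ_0$ two primes at a time. Suppose that both Selmer groups vanish, and that the kernel $Z'\subset\bar Z$ of localisation at the primes already in $\cQ_0$ has positive even dimension. Add a split unipotent prime $q$ with $\loc_qZ'\neq0$. Both Selmer groups become lines. Next add a split unipotent prime $q'$ such that $\loc_{q'}$ is nonzero on both of these lines and on $Z'\cap\ker(\loc_q)$. Such a prime exists by Lemma~\ref{lem:cheb}, because any two nonzero vectors of a vector space admit a linear form vanishing on neither. Both Selmer groups now vanish again, and $\dim Z'$ has dropped by two. Repeating this gives (a) and (b).

It remains to show that $s^1\equiv s^\eta$ at the outset if $\delta=0$ and (h3) holds. By (h3), the geometric component groups of $E$ and $E^K$ have order prime to $p$, so $\rH^1(I_v,T\otimes\epsilon)$ is torsion-free for $v\in S$. The finite groups $\rH^1(\Q_v,T\otimes\cO(\epsilon\nu_v))$ and $\rH^1(\Q_v,T\otimes\epsilon)$ are thus unramified. Comparing dimensions, both $\cH_v^\epsilon$ and the local Kummer image equal $\rH^1_{\rm ur}(\Q_v,W\otimes\epsilon)$. By (h2), the Kummer image at $p$ comes from the formal group, so it equals $\cH_p^\epsilon$. Hence the groups $\Sel_\emptyset^\epsilon$ are the $p$-Selmer groups of $E$ and $E^K$. By (h1) and the Cassels--Tate pairing, their dimensions have the parities of $r^+$ and $r^-$.
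\end{proof}

\subsection{Choice of the auxiliary field}

For an $\cO$-valued character $\nu$ of order $p$, write $\nu=\zeta^{\log\nu}$ with $\log\nu$ valued in $\F_p$, and put $\psi=\eta\nu$. Let $v\neq p$ be a prime at which $\nu$ is locally nontrivial. Then $\rH^1(\Q_v,\Phi(\psi))=0$, and some $\psi(\sigma)-1$ with $\sigma\in G_{\Q_v}$ divides $\pi$. So every cocycle of $G_{\Q_v}$ with values in $\cO(\psi)$ has the form
\begin{equation}\label{eq:local}
\sigma\mapsto(\psi(\sigma)-1)\cdot\frac{a_v}{\pi}\qquad\text{for a unique }a_v\in\cO.
\end{equation}
Its class is nonzero exactly when $a_v$ is a unit, and this is possible exactly when $v$ splits in $K$. Thus $\rH^1(\Q_v,\cO(\psi))$ injects into $\rH^1(\Q_v,\F_p(\eta))$, with image
\begin{equation}\label{eq:line}
\F_p\cdot\log\nu\quad\text{if $v$ splits in $K$},\qquad0\quad\text{otherwise}.
\end{equation}

\begin{prop}\label{prop:char}
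Let $\Sigma_0\supset S$ be a finite set of primes different from $p$, with a character $\nu_v$ of $G_{\Q_v}$ of order $p$ for each $v\in\Sigma_0$. Let $\cQ_0\subset\Sigma_0$ consist of primes split in $K$. Then there are a character $\nu$ of $G_\Q$ of order $p$ and a class $\lambda\in\rH^1(G_{\Q,\Sigma},\cO(\eta\nu))$, where $\Sigma$ consists of $\Sigma_0$, $p$ and the primes ramified in $\nu$, such that:
\begin{itemize}
\item[(a)] $\nu$ restricts to $\nu_v$ for $v\in\Sigma_0$, it is unramified and nontrivial at $p$, and outside $\Sigma_0$ it ramifies only at neutral primes;
\item[(b)] for $v\in\Sigma_0$, we have $\loc_v\lambda\neq0$ if and only if $v\in\cQ_0$.
\end{itemize}
\end{prop}

\begin{proof}
We use the following consequence of global duality. Let $\epsilon\in\{1,\eta\}$, let $\Sigma_1\supset S\cup\{p\}$ be finite, and let $L$ be a finite set of primes outside $\Sigma_1$ such that localisation at $L$ is injective on $\rH^1(G_{\Q,\Sigma_1},\mu_p\otimes\epsilon)$. Then the map
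\begin{equation}\label{eq:GW}
\rH^1(G_{\Q,\Sigma_1\cup L},\F_p(\epsilon))\rightarrow\bigoplus_{v\in\Sigma_1}\rH^1(\Q_v,\F_p(\epsilon))
\end{equation}
is surjective. By Lemma~\ref{lem:cheb}, the set $L$ can be taken to consist of neutral primes.

\emph{Step 1: the reduction of $\lambda$.} By \eqref{eq:GW} for $\epsilon=\eta$, there is a class $\lambda_0\in\rH^1(\Q,\F_p(\eta))$ which restricts to $\log\nu_v$ for $v\in\cQ_0$ and to $0$ for $v\in\Sigma_0\smallsetminus\cQ_0$, and whose set $L_0$ of ramified primes outside $\Sigma_0\cup\{p\}$ consists of neutral primes. For $\ell\in L_0$, define the ramified character $\nu_\ell$ by $\log\nu_\ell=\loc_\ell\lambda_0$.

\emph{Step 2: a first choice of $\nu$.} Apply \eqref{eq:GW} with $\epsilon=1$ and $\Sigma_1=\Sigma_0\cup L_0\cup\{p\}$. By Lemma~\ref{lem:cheb}, we may choose the neutral primes in $L$ so that $\lambda_0$ is locally trivial at each of them. We obtain a character $\nu$ which satisfies (a) and restricts to $\nu_\ell$ for $\ell\in L_0$. If $\cQ_0$ is empty we take $\lambda=0$ and are done. Otherwise $\lambda_0\neq0$.

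\emph{Step 3: making $\lambda_0$ unique.} Let $C(\nu)\subset\rH^1(G_{\Q,\Sigma},\F_p(\eta))$ be the Selmer group defined by \eqref{eq:line} at the primes of $\Sigma'$, with no condition at $p$. By construction $\lambda_0\in C(\nu)$. Let $C(\nu)^*\subset\rH^1(\Q,\mu_p\otimes\eta)$ be the dual Selmer group. The space \eqref{eq:line} has the same dimension as $\rH^0(\Q_v,\F_p(\eta))$, and $\eta$ is odd, so the Greenberg--Wiles formula gives
\[
\dim C(\nu)=\dim C(\nu)^*+1.
\]
Suppose that $\dim C(\nu)>1$. By Lemma~\ref{lem:cheb} there is a neutral prime $\ell\notin\Sigma$ such that $\loc_\ell$ kills $\lambda_0$ and $\rH^1(G_{\Q,\Sigma},\mu_p)$, but kills neither $C(\nu)$ nor $C(\nu)^*$. Every prime of $\Sigma$ is then a $p$-th power modulo $\ell$. So a character $\nu'$ of order $p$ and conductor $\ell$ is locally trivial at $\Sigma$. Thus $\nu\nu'$ satisfies (a), and the conditions defining $C(\nu)$ and $C(\nu\nu')$ differ only at $\ell$.

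Since $\loc_\ell C(\nu)^*\neq0$, global reciprocity shows that every class in $C(\nu\nu')$ is unramified at $\ell$. The new condition at $\ell$ is a ramified line, so $C(\nu\nu')=C(\nu)\cap\ker(\loc_\ell)$. This group contains $\lambda_0$ and is smaller than $C(\nu)$. After finitely many such replacements we have $C(\nu)=\F_p\lambda_0$.

\emph{Step 4: lifting.} As $\eta\nu$ is odd, the global Euler characteristic formula shows that $\rH^1(G_{\Q,\Sigma},\cO(\eta\nu))$ has positive rank. Its reduction modulo $\pi$ is thus a nonzero subspace of $C(\nu)=\F_p\lambda_0$. Any lift $\lambda$ of $\lambda_0$ satisfies (b).
\end{proof}

\begin{choice}\label{choice}
Let $Z_0\subset\Sel(\Q,V)$ be a subspace of even dimension.
\begin{enumerate}
\item Put $Z=Z_0\cap\tH^1(\Q,\Z_p)$. Then $\bar Z=Z/pZ$ is a subspace of $\rH^1(\Q,W)$. Choose $\cQ=\cQ_0\cup\cQ_1$ for $\bar Z$ as in Proposition~\ref{prop:primes}.
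\item Choose any neutral prime $\ell_0$, with a ramified character $\nu_{\ell_0}$ of order $p$.
\item Choose $\nu$, $\Sigma$ and $\lambda$ as in Proposition~\ref{prop:char} for $\Sigma_0=S\cup\cQ\cup\{\ell_0\}$, and let $F$ be the field cut out by $\nu$.
\end{enumerate}
\end{choice}

Then $F$ is an auxiliary field, and it can be taken to be split if $\delta=0$ and (h3) holds. Varying $\ell_0$ gives infinitely many fields. Every prime of $\Sigma'$ outside $S\cup\cQ$ is neutral.

\begin{lem}\label{lem:inj}
For $\epsilon\in\{1,\eta\}$, localisation at $\Sigma'$ is injective on $\tH^2(\Q,\cO(\epsilon\nu))$. Moreover, $\Sel(M,V)=\Sel(K,V)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:dual}(2), the kernel is dual to a subgroup of $\tH^1(\Q,(\Phi/\cO)(\epsilon\nu^{-1}))$. By (h1), (h2) and \eqref{eq:ker}, the $\pi$-torsion of that subgroup is $\Sel_\cQ^\epsilon=0$. This proves the first claim. In particular $\tH^2(\Q,\cO(\epsilon\nu))$ is finite, so $\Sel(\Q,V\otimes\epsilon\nu^{-1})=0$. Every character of $\Gal(M/\Q)$ other than $1$ and $\eta$ is conjugate over $\Q_p$ to one of the $\epsilon\nu^{-1}$, and the second claim follows.
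\end{proof}

\subsection{The denominator of the second derived height}

Keep Choice~\ref{choice}, and put $\psi=\eta\nu$. Let $\lambda_+$ be a cocycle representing $\lambda$, and let $\lambda_-=\iota\circ\lambda_+$, a cocycle with values in $\cO(\psi^{-1})$. Their restrictions to $G_M$ are homomorphisms on which complex conjugation acts by $-1$. We denote the resulting elements of $\Hom(\Gamma^-,\Phi)$ by the same symbols. The group $\Gal(M/K)$ acts on each of them by a nontrivial character.

\begin{prop}\label{prop:key}
The bilinear form $A_2(\lambda_++\lambda_-)$ is nondegenerate on $Z_0\otimes\Phi$.
\end{prop}

\begin{proof}
\emph{Step 1: descent to $\Q$.} Let $\cE_\pm=\cO e_\pm\oplus\cO u_\pm$ be the $G_{\Q,\Sigma}$-modules given by
\[
\sigma e_\pm=\psi(\sigma)^{\pm1}e_\pm,\qquad\sigma u_\pm=u_\pm+\lambda_\pm(\sigma)e_\pm.
\]
Put $Y=\cE_+\otimes_\cO\cE_-$. The submodule $Y_0=\cO e_+e_-$ has trivial action, and $Y/Y_0$ is the fibre product of $\cE_+$ and $\cE_-$ over their common quotient $\cO$. Let
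\[
\partial:\tH^1(\Q,Y/Y_0)\rightarrow\tH^2(\Q,\cO)
\]
be the connecting map. Restricted to $G_M$, the module $Y\otimes\Phi$ is the ring $\Phi[e_+,e_-]/(e_+^2,e_-^2)$ with the character $\exp(e_+\lambda_++e_-\lambda_-)$. By Lemmas~\ref{lem:inj} and~\ref{lem:equiv}(2), we have $A_1(\lambda_\pm)=A_2(\lambda_\pm)=0$. Hence $A$ specialises over this ring to
\[
e_+e_-\cdot A_2(\lambda_++\lambda_-).
\]
So if $\xi\in\tH^1(\Q,Y/Y_0)$ has image $x\in\tH^1(\Q,\cO)$, then $\partial\xi$ restricts to $A_2(\lambda_++\lambda_-)x$ over $M$. For each $P\in Z$ we will construct a lift $\xi_P$ of $\pi P$. Up to a nonzero constant, the form in the statement is then
\[
B(P,P')=\pi^{-1}\langle\partial\xi_P,P'\rangle\qquad(P,P'\in Z).
\]

\emph{Step 2: lifting $\pi P$.} The obstruction to lifting $P$ to $\tH^1(\Q,\cE_+)$ lies in $\tH^2(\Q,\cO(\psi))$. Its localisation at $v\in\Sigma'$ is $\pm\loc_v\lambda\cup\loc_vP$, which is killed by $\pi$ by \eqref{eq:local}. By Lemma~\ref{lem:inj}, the obstruction itself is killed by $\pi$. Fix a cocycle representing $P$, with values in $T$. Then there is a cochain $\beta$ with values in $T\otimes\cO$ such that
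\[
\xi_+=\pi P\,u_++\beta\,e_+
\]
is a cocycle whose class lies in $\tH^1(\Q,\cE_+)$. Applying $-\iota$ gives the cocycle $\xi_-=\pi P\,u_--\iota\beta\,e_-$, with class in $\tH^1(\Q,\cE_-)$. Consider the cochain
\[
\tilde\xi=\pi P\,u_+u_-+\beta\,e_+u_--\iota\beta\,u_+e_-
\]
with values in $T\otimes Y$. Modulo $Y_0$ it is the cocycle $(\xi_+,\xi_-)$. This cocycle is ordinary at $p$, because $\xi_\pm$ are and $\rH^0(\Q_p,T^-)=0$. Its class is the required lift $\xi_P$. Writing $d\tilde\xi=z\,e_+e_-$, the cocycle $z$ represents $\loc_v\partial\xi_P$ for each $v\in\Sigma'$.

\emph{Step 3: the local computation.} Let $v\in\Sigma'$, and let $a_v$ be attached to $\lambda_+$ by \eqref{eq:local}. Put $x_v=a_v/\pi$. The vectors
\[
u'_+=u_+-x_ve_+,\qquad u'_-=u_--\iota(x_v)e_-
\]
are fixed by $G_{\Q_v}$. Since $\xi_+=\pi P\,u'_++(\beta+a_vP)e_+$, the cochain
\begin{equation}\label{eq:cv}
c_v:=\beta+a_vP
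\end{equation}
is a cocycle of $G_{\Q_v}$ with values in $T\otimes\cO(\psi)$. Hence $\bar c_v\in\cH_v^\eta$. Rewriting $\tilde\xi$ in the new basis, and using $\iota\pi=-\pi$, we find
\[
\tilde\xi=\pi P\,u'_+u'_-+c_v\,e_+u'_--\iota c_v\,u'_+e_-+\bigl(\iota(x_v)\,c_v-x_v\,\iota c_v-\pi x_v\iota(x_v)P\bigr)e_+e_-.
\]
The first three terms are cocycles of $G_{\Q_v}$, and so is $P$. Therefore
\[
z|_{G_{\Q_v}}=-d\Bigl(\frac{\iota(a_v)\,c_v+a_v\,\iota c_v}{\pi}\Bigr),
\]
where the differential is that of $V\otimes\Phi$. The numerator is integral and reduces to $2\bar a_v\bar c_v$. So Lemma~\ref{lem:dual}(3) applies to $\partial\xi_P$ with $b_v=-2\bar a_v\bar c_v$. (If $\bar a_v\neq0$ then $v$ splits in $K$, so this is a class in $\rH^1(\Q_v,W)$.)

By Proposition~\ref{prop:char}(b) we have $\bar a_v=0$ for $v\in\Sigma_0\smallsetminus\cQ_0$ and $\bar a_q\neq0$ for $q\in\cQ_0$. Neutral primes contribute nothing. We conclude that $\pi^2B$ is $\cO$-valued on $Z$, and that
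\begin{equation}\label{eq:polar}
\pi^2B(P,P')\equiv\pm2\sum_{q\in\cQ_0}\bar a_q\,\langle\bar c_q,\bar P'\rangle_q\pmod\pi.
\end{equation}

\emph{Step 4: nondegeneracy.} Put $y=\bar\beta$. The reduction of $\xi_+$ is $y\,e_+$, so $y$ defines a class in $\rH^1(G_{\Q,\Sigma},W\otimes\eta)$. By (h2), the map $\rH^1(\Q_p,W^-)\rightarrow\rH^1(\Q_p,W^-\otimes\bar\cE_+)$ is injective, so $\loc_py\in\cH_p^\eta$. By \eqref{eq:cv} we have $\loc_vy\in\cH_v^\eta$ for $v\in S\cup\cQ_1$, while
\begin{equation}\label{eq:y}
\loc_qy=-\bar a_q\loc_q\bar P+\bar c_q\in\rH^1_{\rm ur}(\Q_q,W)\oplus\cH_q^\eta\qquad(q\in\cQ_0).
\end{equation}

Suppose that the right-hand side of \eqref{eq:polar} vanishes for all $P'\in Z$. By Proposition~\ref{prop:primes}(b), the localisations of $\bar P'$ at $\cQ_0$ are arbitrary unramified classes. By Lemma~\ref{lem:step}, the lines $\rH^1_{\rm ur}$ and $\cH_q^\eta$ pair perfectly. Hence $\bar c_q=0$ for all $q\in\cQ_0$. Then $y$ is unramified at $\cQ_0$, so
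\[
y\in\Sel_{\cQ_1}^\eta=0.
\]
Now \eqref{eq:y} gives $\loc_q\bar P=0$ for all $q\in\cQ_0$, and so $\bar P=0$ by Proposition~\ref{prop:primes}(b). Thus the matrix of $\pi^2B$ on a basis of $Z$ is invertible over $\cO$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The statement, the set $S$, and hypotheses (h1)--(h3) are unchanged when $E$ is replaced by $E^K$. So we may assume that $r^+\geq r^-$. As $h_K$ has rank $2m$ and both eigenspaces are isotropic, its radical $Z_1$ is a $k$-dimensional subspace of $\Sel(\Q,V)$. Choose a subspace $Z_0\subset Z_1$ of dimension $k-\delta$, and let $F$ be any of the infinitely many fields given by Choice~\ref{choice}. Part (1) is Lemma~\ref{lem:inj}.

The function $\lambda\mapsto\det\bigl(A_2(\lambda)|_{Z_0\times Z_0}\bigr)$ is a homogeneous polynomial on $\Hom(\Gamma^-,\Q_p)$. By Proposition~\ref{prop:key}, it is nonzero at a $\Phi$-valued point, so it is not the zero polynomial. Let $\lambda:\Gamma^-\rightarrow\Z_p$ be a surjection at which neither this polynomial nor the linear form $c(\lambda)$ of Lemma~\ref{lem:equiv} vanishes. By Proposition~\ref{prop:matrix}, the module in (2) is the cokernel of
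\[
A(t\lambda)=t\,c(\lambda)h_K+t^2A_2(\lambda)+O(t^3).
\]
Decompose this matrix into blocks according to $Z_1$ and a complement. On the complement the block is $t$ times an invertible matrix of size $2m$, and the off-diagonal blocks are $O(t^2)$. Clearing them leaves $t^2A_2(\lambda)|_{Z_1\times Z_1}+O(t^3)$ on $Z_1$. On $Z_0$ this is $t^2$ times an invertible matrix. Hence $A(t\lambda)$ has $2m$ elementary divisors equal to $t$, and $k-\delta$ further ones equal to $t^2$. This proves (2) when $\delta=0$.

If $\delta=1$, one elementary divisor is left, and we must show that it is zero. The layers $M_{\lambda,j}$ of $M_\lambda$ are dihedral over $F$, they are unramified over $M$ at the primes of bad reduction, and the prime of $F$ above $p$ splits in $M$. Since $\dim\Sel(M,V)$ is odd, \cite[Thm.\,B]{MR07} gives $\dim\Sel(M_{\lambda,j},V)\geq[M_{\lambda,j}:M]$ for all $j$. So $X(M_\lambda)$ is not torsion, as required.
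\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality follows from Proposition~\ref{prop:IMC} and Lemma~\ref{lem:equiv}(1). By (h4), the sign of $E/K$ is $+1$, so $\delta=0$ by the $p$-parity theorem \cite{DD}. If $L(E^K,1)\neq0$, then $m=0$ by \cite{Kato}, and the hypothesis on $h_K$ holds.

Under that hypothesis, Theorem~\ref{thm:alg} gives infinitely many split auxiliary fields with $\Sel(M,V)=\Sel(K,V)$ and, for each of them, a $\lambda$ such that
\[
\ord_t\det A(t\lambda)=2m+2k=2\max\{r^+,r^-\}.
\]
By Proposition~\ref{prop:IMC}, this concludes the proof.
\end{proof}

\begin{rem}
Formula \eqref{eq:polar} is visibly consistent with the fact that the second derived height is alternating \cite{How}. Indeed, let $y$ and $y'$ be the classes attached to $P$ and $P'$ in the proof of Proposition~\ref{prop:key}. The terms of $\sum_v\langle y,y'\rangle_v=0$ outside $\cQ_0$ vanish, and by \eqref{eq:y} the remaining identity says that the right-hand side of \eqref{eq:polar} is skew-symmetric in $P$ and $P'$.
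\end{rem}

\end{document}
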